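\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Heights of exceptional specializations]{Heights of Exceptional Specializations in Families of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
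\subjclass[2020]{11G10, 11G30, 11G50, 14K15}

\begin{abstract}
Consider a finitely generated group of sections of an abelian scheme over a curve over $\Qbar$, together with a closed subvariety $V$. A section that does not lie in $V$ meets it above finitely many parameters. In the case of tori, Amoroso, Masser, and Zannier bounded the height of these parameters independently of the section. The analog for non-isotrivial abelian schemes is open, and the standard estimate is quadratic in the size of the section. We prove a logarithmic bound if the family has a fiber of purely additive reduction, or if the group becomes finite in one fiber. We prove a linear bound if some fiber has no abelian part. For families of curves with colliding sections we obtain a finiteness theorem for parameters of bounded degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1983, Silverman \cite{Silverman} proved that independent sections of a one-parameter family of abelian varieties without constant part become dependent only at parameters of bounded height. Amoroso, Masser, and Zannier \cite{AMZ} went from linear relations to arbitrary algebraic ones in the case of a torus. They take a finitely generated group $\Gamma$ of sections, subject to a condition that excludes constants, and a family $V$ of subvarieties. They show that the parameters where an element of $\Gamma$ meets $V$, without lying in it identically, have bounded height. The corresponding problem for non-isotrivial abelian schemes is open.

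We do not solve this problem in full. What we prove is a bound that grows logarithmically with the section, under a hypothesis on a single fiber. There is no restriction on the subvariety, on the rank of $\Gamma$, or on the monodromy. In a special case we also obtain finiteness in bounded degree.

Let $S$ be a smooth irreducible curve over $\Qbar$ with smooth completion $\Sbar$. Let $h\colon \Sbar(\Qbar)\rightarrow[0,\infty)$ be a Weil height attached to a divisor of degree $1$. Let $\pi\colon\cG\rightarrow S$ be a smooth, commutative, quasi-projective group scheme and let $V\subseteq\cG$ be Zariski closed. We fix sections $\gamma_1,\ldots,\gamma_r\in\cG(S)$ and write $\Gamma$ for the group they generate. For $\gamma\in\Gamma$ we put
\[
\|\gamma\|=\min\bigl\{\max_i|n_i| : \gamma=n_1\gamma_1+\cdots+n_r\gamma_r,\ n_i\in\ZZ\bigr\}.
\]

\begin{definition}
A pair $(\gamma,t)\in\Gamma\times S(\Qbar)$ is called \textbf{exceptional} if $\gamma(t)\in V$ and $\gamma(S)\not\subseteq V$.
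\end{definition}

Suppose first that $\cG=\cA$ is an abelian scheme. Substituting $\gamma$ into an equation for $V$ gives a rational function on $S$ whose degree and height are $O(1+\|\gamma\|^2)$. This leads to the standard estimate
\begin{equation}\label{eq:standard}
h(t)\le c\,(1+\|\gamma\|^2)
\end{equation}
for exceptional pairs. Our main result improves on it as follows. Let $\cN\rightarrow\Sbar$ denote the N\'eron model of the generic fiber of $\cA$. All elements of $\Gamma$ extend to sections of $\cN$.

\begin{theorem}\label{thm:abelian}
Let $\cG=\cA$ be an abelian scheme and let $t_0\in\Sbar(\Qbar)$.
\begin{enumerate}
\item[(i)] Suppose that the identity component of $\cN_{t_0}$ is unipotent, or that $\Gamma$ has finite image in $\cN_{t_0}$. Then there is $c>0$ such that all exceptional pairs satisfy
\[
h(t)\le c\log(2+\|\gamma\|).
\]
\item[(ii)] Suppose that $\cN_{t_0}$ is affine. Then there is $c>0$ such that all exceptional pairs satisfy $h(t)\le c\,(1+\|\gamma\|)$.
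\end{enumerate}
\end{theorem}

The first hypothesis in (i) does not involve $\Gamma$. The second one holds, for example, if $\cA$ is the Jacobian of a family of curves and $\Gamma$ is generated by the difference of two sections that meet. Part (ii) applies to all fibered powers of a non-isotrivial elliptic scheme.

For a concrete example, let $f=(x-e_1)\cdots(x-e_{2g+1})$ with $e_i\in\Qbar$. Consider the curves $y^2=f(x)+t^2$ and the classes $\gamma_i=[(e_i,t)-\infty]$. The substitution $t=s^{-2g-1}$, $x=s^{-2}X$, $y=tY$ produces the fiber $Y^2=X^{2g+1}+1$ at $s=0$. There each $\gamma_i$ becomes the torsion class $[(0,1)-\infty]$. So if $\sum_i n_i\gamma_i$ has the form $[P-\infty]$ on the smooth fiber above $t$, but not on the generic fiber, then $h(t)\le c\log(2+\max_i|n_i|)$.

Theorem~\ref{thm:abelian} can be read as a gap principle in the Mordell--Lang problem on the fibers. Let $\hat h$ be the fiberwise N\'eron--Tate height attached to a symmetric and relatively ample line bundle on $\cA$.

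\begin{corollary}\label{cor:gap}
In the situation of Theorem~\ref{thm:abelian}(i), assume that the generic fiber of $\cA$ has trivial $\Qbar(S)/\Qbar$-trace. Then there is $c>0$ such that
\[
\hat h(\gamma(t))\ge e^{h(t)/c}
\]
for all exceptional pairs with $h(t)\ge c$.
\end{corollary}

We deduce Theorem~\ref{thm:abelian} from a statement on arbitrary $\cG$.

\begin{theorem}\label{thm:general}
Let $t_0\in S(\Qbar)$ and let $H$ be the Zariski closure of $\{\gamma(t_0):\gamma\in\Gamma\}$ in $\cG_{t_0}$. Assume that $H$ is affine and set
\begin{equation}\label{eq:Psi}
\Psi(\gamma)=\begin{cases}\log(2+\|\gamma\|)&\text{if $H$ is finite,}\\ 1+\|\gamma\|&\text{otherwise.}\end{cases}
\end{equation}
Then there is $c>0$ such that $h(t)\le c\,\Psi(\gamma)$ for all exceptional pairs.
\end{theorem}

In this generality both orders of growth are optimal. Take $S=\mathbb A^1$ and $t_0=0$. In $\Ga$ the section $nt$ meets $\{z=1\}$ above $t=1/n$. In $\Gm$ the constant section $2^n$ meets $\{z=t\}$ above $t=2^n$. For abelian schemes without isotrivial part we expect $h(t)$ to be bounded.

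Let us compare with earlier work. If $V$ is a section and there is no constant part, then Silverman's Theorem gives bounded height. Ge \cite{Ge} bounded the height of intersections with flat subgroup schemes outside a degeneracy locus. Barroero, Capuano, Ge, and Tropeano \cite{BCGT} proved a finiteness theorem outside such a locus. They also formulated a relative Mordell--Lang conjecture and proved it for images of sections in powers of certain abelian schemes. In their setting our problem concerns the subvariety $V\times_S(\gamma_1,\ldots,\gamma_r)$ of the $(r+1)$-st fibered power of $\cA$. Each of its fibers lies in a translate of the first factor, and this makes it degenerate once the fibers of $V$ have positive dimension. Inside a fixed abelian variety, intersections of a curve with the multiples of another one were studied by Barroero, Dill, and K\"uhne \cite{BDK}, and a proof of the Zilber--Pink Conjecture is given in \cite{OpenAI}. For a non-isotrivial $\cA$ and arbitrary $V$ we know of no published improvement on \eqref{eq:standard}.

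We now turn to finiteness. Let $K$ be a number field over which $S$ is defined. Let $\cC\rightarrow S$ be a smooth projective family of geometrically connected curves of genus $g\ge2$, with sections $P_1,\ldots,P_r$, all over $K$. We assume $2\le r\le g+1$. A parameter is called a \emph{collision} if all $P_i$ take the same value there, and if this value is not a Weierstrass point of its fiber.

\begin{theorem}\label{thm:curves}
Let $D\ge1$ be an integer and suppose that $S(K)$ contains more than $2D$ collisions. Then all but finitely many $t\in S(\Qbar)$ with $[K(t):K]\le D$ have the following property. If a divisor $n_1P_1(t)+\cdots+n_rP_r(t)$ of degree at most $g+1-r$ is linearly equivalent to an effective divisor, then it is effective.
\end{theorem}

For $r=2$ a collision is a condition of codimension one. Three rational collisions then ensure that, for all but finitely many $t\in S(K)$ with $P_1(t)\ne P_2(t)$, the class of $nP_1(t)+(g-1-n)P_2(t)$ lies on the theta divisor only when $0\le n\le g-1$.

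\subsection{Outline of the Proofs and Organization of the Paper}

We measure $h(t)$ by the proximity of $t$ to $t_0$, summed over all places. Thus we must show that an exceptional parameter stays away from $t_0$. This point of view goes back to Runge and to Bombieri's work on Weil's decomposition theorem \cite{Bombieri}. It requires control of the Taylor expansion of $\gamma$ at $t_0$, uniformly in $\gamma$. The proof of Theorem~\ref{thm:general} has three parts.

\medskip
\textbf{Part 1: The Order of Contact.} In \S\ref{sec:contact} we show that the order of contact of $\gamma$ with $V$ at $t_0$ is bounded whenever it is finite. The argument is Buium's \cite{Buium}: the Zariski closure of $\Gamma$ in the jet groups has bounded dimension. We include it because we need it at bad fibers too.

\medskip
\textbf{Part 2: Doubling.} In \S\ref{sec:size} we attach a size to a power series over a number field. A morphism multiplies heights by a constant. But it only \emph{adds} to the size of a series, by an amount governed by the height of the constant term. One reaches $\gamma$ in about $\log\|\gamma\|$ steps, each of which doubles and translates. So the expansion of $\gamma$ has size $O(\Psi(\gamma))$.

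\medskip
\textbf{Part 3: Zeros of a Power Series.} In \S\ref{sec:zeros} we substitute this expansion into an equation for $V$. By Parts 1 and 2 the first non-zero coefficient has height $O(\Psi(\gamma))$. This bounds the distance from $t_0$ to any other zero from below, at all places simultaneously.

\medskip
\textbf{The Remaining Results.} Theorem~\ref{thm:abelian} and Corollary~\ref{cor:gap} are deduced in \S\ref{sec:abelian}. Theorem~\ref{thm:curves} is proved in \S\ref{sec:curves}. There a $p$-adic computation in the style of Chabauty and Coleman \cite{Coleman} shows that the parameters in question are integral with respect to the collisions.

\section{Notation}\label{sec:notation}

Let $K$ be a number field. For a place $v$ of $K$ we let $|\cdot|_v$ extend the usual or a standard $p$-adic absolute value on $\QQ$, and we put $d_v=[K_v:\QQ_v]/[K:\QQ]$. On vectors $|\cdot|_v$ is the maximum norm. We write $\log^+=\max\{0,\log\}$. The height of $a\in K^m$ is $h(a)=\sum_v d_v\log^+|a|_v$. The Weil height on projective space is also denoted by $h$. Our reference for heights is \cite{BG}.

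For $\varphi=\sum_{j\ge0}a_jx^j\in K[[x]]^m$ we define
\[
R_v(\varphi)=\max\Bigl\{1,\ \sup_{j\ge1}|a_j|_v^{1/j}\Bigr\}
\quad\text{and}\quad
\sigma(\varphi)=\sum_v d_v\log R_v(\varphi)\in[0,\infty].
\]
We call $\sigma(\varphi)$ the \emph{size} of $\varphi$. By definition
\begin{equation}\label{eq:coeff}
h(a_j)\le j\,\sigma(\varphi)\quad\text{for all } j\ge1.
\end{equation}
If the entries of $\varphi$ are algebraic over $K(x)$, then $\sigma(\varphi)<\infty$. This is Eisenstein's Theorem, see \cite[\S11.4]{BG}.

An \emph{arc} on a quasi-projective variety $Y\subseteq\PP^N$ is an element of $Y(K[[x]])$. We always represent it by the vector $\varphi\in K[[x]]^{N+1}$ whose first entry with non-zero constant term equals $1$. This defines the size of an arc. Note that $h(\varphi(0))$ is then the projective height of its origin.

In \S\S\ref{sec:contact}--\ref{sec:zeros} we keep the hypotheses of Theorem~\ref{thm:general} and use the following setup. We fix an immersion $\cG\subseteq\PP^N$ and homogeneous polynomials $F_1,\ldots,F_l$ that cut out $V$ in $\cG$. We fix an affine open neighborhood $U\subseteq S$ of $t_0$ and a closed immersion $U\subseteq\mathbb A^m$. We arrange that $t_0$ is the origin and that the first coordinate $x$ is a local parameter at $t_0$. Let $K$ be a number field over which all these data and $\gamma_1,\ldots,\gamma_r$ are defined. Expanding $\gamma\in\Gamma$ at $t_0$ gives an arc $\widehat\gamma$ on $\cG$ with origin $\gamma(t_0)$.

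The letter $c$ stands for a positive constant that may change from line to line. It never depends on $\gamma$ or on $t$.

\section{The Order of Contact}\label{sec:contact}

This section is devoted to the following uniformity statement. It holds without any hypothesis on $H$.

\begin{proposition}\label{prop:contact}
There is an integer $\nu_0\ge0$ with the following property. If $\gamma\in\Gamma$ and $\gamma(S)\not\subseteq V$, then one of the series $F_i(\widehat\gamma)$ has order at most $\nu_0$.
\end{proposition}

We work over $\Qbar$ and put $g=\dim\cG_{t_0}$. For $k\ge0$ let $J_k$ be the group of $k$-jets of sections of $\cG$ at $t_0$. In other words, $J_k$ is the Weil restriction to $\Qbar$ of $\cG\times_S\operatorname{Spec}\Qbar[x]/(x^{k+1})$, see \cite[\S7.6]{BLR}. It is a commutative algebraic group and $J_0=\cG_{t_0}$. The kernel of the truncation $J_{k+1}\rightarrow J_k$ is a vector group, namely the Lie algebra of $\cG_{t_0}$. Let $H_k$ be the Zariski closure of the image of $\Gamma$ in $J_k$.

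\begin{lemma}\label{lem:dimension}
We have $\dim H_k\le 2g+r$ for all $k\ge0$.
\end{lemma}
\begin{proof}
The identity component $H_k^0$ is an extension of a semiabelian variety $B$ by its largest vector subgroup $W$. The kernel of $H_k^0\rightarrow J_0$ is unipotent, so it lies in $W$. Hence $\dim B\le g$. Consider the exact sequence of vector spaces
\[
\operatorname{Hom}(H_k^0,\Ga)\rightarrow\operatorname{Hom}(W,\Ga)\rightarrow\operatorname{Ext}(B,\Ga).
\]
The first term has dimension at most $r$, since $H_k^0$ contains a Zariski dense subgroup generated by $r$ elements. A torus has no non-trivial commutative extension by $\Ga$, and $\dim\operatorname{Ext}(B_0,\Ga)=\dim B_0$ for an abelian variety $B_0$, see \cite[Chapter~VII]{Serre}. So the last term has dimension at most $g$. We conclude $\dim W\le r+g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contact}]
The homomorphism $H_{k+1}\rightarrow H_k$ is surjective, as its image is closed and dense. Its kernel is a closed subgroup of a vector group in characteristic $0$, and so it is connected. By Lemma~\ref{lem:dimension} the sequence $\dim H_k$ is constant from some $k_0$ on. Therefore $H_{k+1}\rightarrow H_k$ is an isomorphism for all $k\ge k_0$. We use these isomorphisms to identify the groups $H_k$ with $H_{k_0}$. All jets of a given $\gamma$ of order at least $k_0$ then define the same point of $H_{k_0}$.

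For $k\ge k_0$ let $Z_k\subseteq H_k=H_{k_0}$ be the set of $k$-jets on which $F_1,\ldots,F_l$ vanish modulo $x^{k+1}$. These sets are Zariski closed and $Z_{k+1}\subseteq Z_k$. So there is $\nu_0\ge k_0$ with $Z_k=Z_{\nu_0}$ for all $k\ge\nu_0$.

Suppose that every $F_i(\widehat\gamma)$ has order greater than $\nu_0$. Then the point defined by $\gamma$ lies in $Z_{\nu_0}$, hence in every $Z_k$. Thus all $F_i(\widehat\gamma)$ vanish, which means $\gamma(S)\subseteq V$.
\end{proof}

\section{The Size of a Section}\label{sec:size}

Our aim in this section is to bound the size of $\widehat\gamma$. Recall that $\Psi$ was defined in \eqref{eq:Psi}.

\begin{proposition}\label{prop:size}
We have $\sigma(\widehat\gamma)+h(\gamma(t_0))\le c\,\Psi(\gamma)$ for all $\gamma\in\Gamma$.
\end{proposition}

\subsection{Change of Size under a Morphism}

It is essential that $\sigma(\varphi)$ has coefficient $1$ in the next lemma.

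\begin{lemma}\label{lem:rational}
Let $G_1,\ldots,G_s,Q\in K[z_1,\ldots,z_n]$. There is $c>0$ with the following property. Let $\varphi\in K[[x]]^n$ satisfy $Q(\varphi(0))\ne0$, and put $\psi=(G_i(\varphi)/Q(\varphi))_{1\le i\le s}$. Then
\begin{equation}\label{eq:change}
h(\psi(0))\le c\bigl(1+h(\varphi(0))\bigr)
\quad\text{and}\quad
\sigma(\psi)\le\sigma(\varphi)+c\bigl(1+h(\varphi(0))\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $a=\varphi(0)$ and write $Q(a+z)/Q(a)=1+q(z)$ with $q(0)=0$. Let $M_v\ge1$ be the largest $v$-adic absolute value of a coefficient of $1+q(z)$ or of one of the polynomials $G_i(a+z)/Q(a)$. Then $\sum_vd_v\log M_v$ is the height of a projective point whose coordinates are fixed polynomials in $a$. So
\begin{equation}\label{eq:M}
\sum_vd_v\log M_v\le c\,(1+h(a)).
\end{equation}
As $|\psi(0)|_v\le M_v$, the first inequality follows. For the second one we may assume $\sigma(\varphi)<\infty$.

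Fix $i$ and expand $G_i(a+z)/Q(a+z)=\sum_\alpha b_\alpha z^\alpha$. We abbreviate $R=R_v(\varphi)$.

Say $v$ is finite. The geometric series for $1/(1+q)$ gives $|b_\alpha|_v\le M_v^{1+|\alpha|}\le M_v^{2|\alpha|}$ for $\alpha\ne0$. The coefficient of $x^j$ in $(\varphi-a)^\alpha$ vanishes if $|\alpha|>j$, and it has absolute value at most $R^j$ in any case. Therefore
\begin{equation}\label{eq:finite}
R_v(\psi)\le M_v^2R_v(\varphi).
\end{equation}

Say $v$ is infinite. Let $C$ be the number of monomials in $z_1,\ldots,z_n$ of degree at most $\max\{\deg Q,\deg G_1,\ldots,\deg G_s\}$. On the polydisc of radius $1/(2CM_v)$ we have $|q|_v\le1/2$, and so our quotient is bounded by $2CM_v$ there. Cauchy's inequality yields $|b_\alpha|_v\le E^{|\alpha|}$ for $\alpha\ne0$, where $E=(2CM_v)^2$. Each entry of $\varphi-a$ is majorized by $Rx/(1-Rx)$. So each entry of $\psi-\psi(0)$ is majorized by
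\[
\sum_{k\ge1}\left(\frac{nERx}{1-Rx}\right)^k=\frac{nERx}{1-(1+nE)Rx}.
\]
The coefficient of $x^j$ on the right is at most $((1+nE)R)^j$. Therefore
\begin{equation}\label{eq:infinite}
R_v(\psi)\le(1+n)(2CM_v)^2R_v(\varphi).
\end{equation}

We take logarithms in \eqref{eq:finite} and \eqref{eq:infinite}, sum over $v$ with weights $d_v$, and apply \eqref{eq:M}.
\end{proof}

\begin{lemma}\label{lem:morphism}
Let $f\colon Y\rightarrow Y'$ be a morphism of quasi-projective varieties over $K$, each with a fixed immersion into projective space. There is $c>0$ such that \eqref{eq:change} holds for every arc $\varphi$ on $Y$ and $\psi=f\circ\varphi$.
\end{lemma}
\begin{proof}
We cover $Y$ by finitely many open subsets on each of which $f$ is given by forms $G_0,\ldots,G_{s}$ of equal degree and without common zero. An arc factors through any of these subsets that contains its origin. Let $j$ be minimal with $G_j(\varphi(0))\ne0$. Then $\psi$ is represented by $(G_i(\varphi)/G_j(\varphi))_i$. Only finitely many tuples of rational functions arise in this way, so Lemma~\ref{lem:rational} applies with a uniform constant.
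\end{proof}

\subsection{Proof of Proposition~\ref{prop:size}}

For $n\in\ZZ^r$ we write $|n|=\max_i|n_i|$ and $\gamma[n]=\sum_in_i\gamma_i$. We claim that
\begin{equation}\label{eq:origin}
h(\gamma[n](t_0))\le\begin{cases}c&\text{if $H$ is finite,}\\ c\,(1+|n|)&\text{otherwise.}\end{cases}
\end{equation}
The first case is clear. In the second case we embed the affine algebraic group $H$ into a general linear group over $K$. Then $\gamma[n](t_0)$ is a product of at most $r|n|$ matrices from a fixed finite set. The vector of its entries thus has height at most $c\,(1+|n|)$. The inclusion $H\rightarrow\PP^N$ is a morphism, so the claim follows from Lemma~\ref{lem:morphism} applied to constant arcs.

For $\epsilon\in\{-1,0,1\}^r$ consider the morphism
\[
f_\epsilon\colon\cG\rightarrow\cG,\qquad y\mapsto 2y+\gamma[\epsilon](\pi(y)).
\]
There are finitely many of them, so Lemma~\ref{lem:morphism} holds for all $f_\epsilon$ with one constant.

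Now write $\gamma=\gamma[n^{(0)}]$ with $|n^{(0)}|=\|\gamma\|$. Define $n^{(k+1)}$ by rounding the entries of $n^{(k)}/2$ towards zero. Then $|n^{(k)}|\le2^{-k}\|\gamma\|$, and $n^{(L)}=0$ for some $L\le1+\log_2(1+\|\gamma\|)$. We have $\gamma[n^{(k)}]=f_\epsilon\circ\gamma[n^{(k+1)}]$ with $\epsilon=n^{(k)}-2n^{(k+1)}$. Applying Lemma~\ref{lem:morphism} $L$ times we find
\[
\sigma(\widehat\gamma)\le\sigma(\widehat 0)+c\sum_{k=1}^{L}\Bigl(1+h\bigl(\gamma[n^{(k)}](t_0)\bigr)\Bigr).
\]
The size $\sigma(\widehat0)$ of the zero section is finite by Eisenstein's Theorem. By \eqref{eq:origin} the sum is at most $cL$ if $H$ is finite, and at most $c\,(L+\|\gamma\|)$ otherwise. Together with \eqref{eq:origin} for $n=n^{(0)}$ this proves the proposition. \qed

\section{The Height Inequality}\label{sec:zeros}

We now combine Propositions~\ref{prop:contact} and~\ref{prop:size} to prove Theorem~\ref{thm:general}.

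\subsection{Proximity to the Base Point}

Let $t\in U(\Qbar)$ with $t\ne t_0$. We regard it as a non-zero vector $(t_1,\ldots,t_m)$. For a place $w$ of $K(t)$ we set $\lambda_w(t)=\log^+(1/|t|_w)$.

\begin{lemma}\label{lem:proximity}
We have $h(t)\le c\,\bigl(1+\sum_wd_w\lambda_w(t)\bigr)$.
\end{lemma}
\begin{proof}
Since $\lambda_w(t)=\log^+|t|_w-\log|t|_w$, the sum equals
\[
h([1:t_1:\cdots:t_m])-h([t_1:\cdots:t_m]).
\]
Let $E$ be the least common multiple of the polar divisors of the coordinate functions on $\Sbar$. Its support is $\Sbar\setminus U$, as $U$ is closed in $\mathbb A^m$. The only common zero of the coordinates is $t_0$, and it is simple. So the two maps to projective space pull $\cO(1)$ back to $\cO(E)$ and to $\cO(E-t_0)$, respectively. By the Height Machine the sum is a Weil height for the divisor $t_0$, up to a bounded function. The lemma follows because this divisor is ample.
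\end{proof}

Let $\iota\in K[[x]]^m$ be the expansion at $t_0$ of the coordinates on $U$.

\begin{lemma}\label{lem:disc}
There are numbers $\rho_v\in(0,1]$, equal to $1$ for all but finitely many places $v$ of $K$, with the following property. The series $\iota$ converges for $|x|_v<\rho_v$, and every $t\in U(\overline{K_v})$ with $|t|_v<\rho_v$ satisfies $t=\iota(x(t))$.
\end{lemma}
\begin{proof}
As $x$ is a local parameter, the ideal of $U$ contains $m-1$ polynomials whose Jacobian determinant with respect to the last $m-1$ variables is non-zero at the origin. For any $v$ the existence of $\rho_v$ follows from the Implicit Function Theorem. At almost all finite places the polynomials have integral coefficients and the determinant at the origin is a unit. There Hensel's Lemma allows us to take $\rho_v=1$.
\end{proof}

\subsection{End of the Proof of Theorem~\ref{thm:general}}

Let $(\gamma,t)$ be exceptional. We may discard finitely many parameters, and so we assume $t\in U(\Qbar)$ and $t\ne t_0$. By Proposition~\ref{prop:contact} there is $i$ such that
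\[
\psi=F_i(\widehat\gamma)=b_\nu x^\nu+b_{\nu+1}x^{\nu+1}+\cdots\quad\text{with } b_\nu\ne0\text{ and }\nu\le\nu_0.
\]
Lemma~\ref{lem:rational} and Proposition~\ref{prop:size} bound $\sigma(\psi)$ and $h(\psi(0))$ by $c\,\Psi(\gamma)$. Using \eqref{eq:coeff} if $\nu\ge1$, we get
\begin{equation}\label{eq:total}
\sigma(\widehat\gamma)+\sigma(\psi)+h(b_\nu)\le c\,\Psi(\gamma).
\end{equation}

Let $w$ be a place of $K(t)$ above the place $v$ of $K$. Put $R_v=\max\{R_v(\widehat\gamma),R_v(\psi)\}$. Put $\epsilon_v=2$ if $v$ is infinite and $\epsilon_v=1$ otherwise. We claim that
\begin{equation}\label{eq:local}
\lambda_w(t)\le\log\frac{\epsilon_v}{\rho_v}+(\nu_0+1)\log R_v+\log^+\frac1{|b_\nu|_v}.
\end{equation}

This is clear if $|t|_w\ge\rho_v/(\epsilon_vR_v)$, so assume the opposite. Set $\xi=x(t)$; then $|\xi|_w\le|t|_w$. Lemma~\ref{lem:disc} gives $t=\iota(\xi)$, and in particular $\xi\ne0$. Both $\gamma\circ\iota$ and $\widehat\gamma$ define analytic maps from the open disc of radius $\rho_v/R_v$ to $\PP^N$. They have the same expansion at $0$, so they coincide. Hence $\widehat\gamma(\xi)$ is a coordinate vector for $\gamma(t)\in V$, and $\psi(\xi)=0$. This gives
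\[
b_\nu=-\sum_{j>\nu}b_j\xi^{j-\nu}.
\]
Here $|b_j|_v\le R_v^j$ and $R_v|\xi|_w<1/\epsilon_v$. We conclude
\[
|b_\nu|_v\le\epsilon_vR_v^{\nu+1}|\xi|_w\le\epsilon_vR_v^{\nu_0+1}|t|_w,
\]
which implies \eqref{eq:local}.

The right-hand side of \eqref{eq:local} depends only on $v$. We sum over all $w$ and use $h(1/b_\nu)=h(b_\nu)$ to obtain
\[
\sum_wd_w\lambda_w(t)\le c+(\nu_0+1)\bigl(\sigma(\widehat\gamma)+\sigma(\psi)\bigr)+h(b_\nu).
\]
The theorem follows from \eqref{eq:total} and Lemma~\ref{lem:proximity}. \qed

\section{Application to Abelian Schemes}\label{sec:abelian}

In this section we derive Theorem~\ref{thm:abelian} and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The N\'eron model $\cN\rightarrow\Sbar$ is smooth and commutative. It is quasi-projective by \cite[\S6.4]{BLR}, and its restriction to $S$ is $\cA$. We replace $V$ by its Zariski closure in $\cN$; exceptional pairs remain exceptional. Theorem~\ref{thm:general} now gives (ii). It also gives (i) when $\Gamma$ has finite image in $\cN_{t_0}$.

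It remains to treat the case where $\cN_{t_0}^0$ is unipotent. By the Semi-abelian Reduction Theorem \cite[\S7.4]{BLR} there is a finite covering $S'\rightarrow\Sbar$, with $S'$ smooth and irreducible, such that the N\'eron model $\cN'$ over $S'$ has semiabelian identity components. Let $t_0'$ lie above $t_0$. The N\'eron mapping property provides a homomorphism $\cN\times_{\Sbar}S'\rightarrow\cN'$ that extends the identity on the generic fiber. So the specialization $\Gamma\rightarrow\cN'_{t_0'}$ factors through $\cN_{t_0}$. Any homomorphism from a connected unipotent group to a semiabelian variety is trivial. As $\cN_{t_0}$ has finitely many components, $\Gamma$ has finite image in $\cN'_{t_0'}$.

An exceptional pair $(\gamma,t)$ lifts to an exceptional pair $(\gamma,t')$ for the preimage of $V$. We apply the case already treated over $S'$. This suffices, as $h(t)\le c\,(1+h(t'))$ by the Height Machine.
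\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\hat h_A$ be the N\'eron--Tate height on the generic fiber $A$ over $\Qbar(S)$. Since the trace is trivial, $\hat h_A$ is positive definite on $\Gamma\otimes\RR$, see \cite[Chapter~6]{Lang}. Hence $\|\gamma\|^2\le c\,(1+\hat h_A(\gamma))$.

Silverman \cite[Theorem~B]{Silverman} proved that $\hat h(\gamma(t))/h(t)\rightarrow\hat h_A(\gamma)$ as $h(t)\rightarrow\infty$, for each fixed $\gamma$. So on $\Gamma\otimes\RR$ the Gram matrix of the quadratic form $\gamma\mapsto\hat h(\gamma(t))/h(t)$ tends to that of $\hat h_A$. If $h(t)$ is large enough, we thus have $\hat h(\gamma(t))\ge\hat h_A(\gamma)$ for all $\gamma\in\Gamma$ at once. For an exceptional pair, Theorem~\ref{thm:abelian}(i) gives $\|\gamma\|\ge e^{h(t)/c}-2$. The corollary follows from these three inequalities after enlarging $c$.
\end{proof}

\section{Special Divisors in Families of Curves}\label{sec:curves}

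Here we prove Theorem~\ref{thm:curves}. The term $\log^+(1/|b_\nu|_v)$ in \eqref{eq:local} allows $t$ to be close to $t_0$ at finite places that vary with $\gamma$. The next lemma rules this out at a collision.

\subsection{Divisors in a Residue Disc}

\begin{lemma}\label{lem:padic}
Let $\cO$ be the ring of integers in a finite extension of $\QQ_p$ with ramification index $e$. Let $C$ be a smooth projective curve over $\cO$ with geometrically connected fibers of genus $g\ge1$, and assume $p>g+e$. Let $\overline P$ be a rational point of the special fiber with $h^0(g\overline P)=1$. Let $\Delta$ be a principal divisor on the generic fiber whose support consists of at most $g+1$ points of $C(\cO)$, all reducing to $\overline P$. Then $\Delta=0$.
\end{lemma}
\begin{proof}
We write $\Delta=m_0y_0+\cdots+m_gy_g$ with $m_k\in\ZZ$ and distinct points $y_k\in C(\cO)$ that reduce to $\overline P$. Choose a coordinate $z$ on the residue disc of $\overline P$ with $z(y_0)=0$, and put $z_k=z(y_k)$. Then $z_1,\ldots,z_g$ are distinct and non-zero, and $|z_k|\le\rho=p^{-1/e}$.

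By the Riemann--Roch Theorem no non-zero regular differential on the special fiber vanishes to order at least $g$ at $\overline P$. So $H^0(C,\Omega^1_{C/\cO})$ has a basis of the form
\[
\omega_j=\Bigl(z^{j-1}+\sum_{i>g}a_{ji}z^{i-1}\Bigr)dz,\qquad a_{ji}\in\cO,\quad 1\le j\le g.
\]
The map $y\mapsto[y-y_0]$ sends the residue disc into the formal group of the Jacobian. Its composite with the formal logarithm is given by integrating the $\omega_j$ term by term, \textit{cf.} \cite{Coleman}. The logarithm is a homomorphism and $\Delta$ is principal. With $s_i=\sum_{k=1}^gm_kz_k^i$ we therefore have
\begin{equation}\label{eq:abel}
\frac{s_j}{j}=-\sum_{i>g}a_{ji}\frac{s_i}{i}\quad\text{for } 1\le j\le g.
\end{equation}

Put $M=\max\{|s_1|,\ldots,|s_g|\}$. We claim that $|s_i|\le M\rho^{i-g}$ for all $i\ge1$. This is clear for $i\le g$. Write $\prod_{k=1}^g(T-z_k)=T^g+u_1T^{g-1}+\cdots+u_g$, so that $|u_k|\le\rho^k$. For $i>g$ we have $s_i=-(u_1s_{i-1}+\cdots+u_gs_{i-g})$, and the claim follows by induction.

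Next we check that $\rho^{i-g}<|i|$ for all $i>g$. This is clear if $p\nmid i$. If $p^a$ exactly divides $i$ with $a\ge1$, then $i\ge ap>a(g+e)\ge g+ae$, as required. As $\rho^{i-g}/|i|$ tends to $0$, its maximum $\theta$ over $i>g$ is less than $1$.

Now \eqref{eq:abel} gives $M\le\theta M$. Thus $s_1=\cdots=s_g=0$. The matrix $(z_k^i)_{1\le i,k\le g}$ is invertible, so $m_1=\cdots=m_g=0$. Finally $m_0=0$ because $\deg\Delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}

We need a finiteness theorem for integral points of bounded degree. For $D=1$ it is Siegel's Theorem. For general $D$ we refer to Levin \cite{Levin09,Levin16}.

\begin{theorem}\label{thm:levin}
Let $X$ be a smooth, projective, geometrically irreducible curve over a number field $K$. Let $T\subseteq X(K)$ be a finite set with $\#T>2D$, and let $\Sigma$ be a finite set of places of $K$ that contains the infinite ones. Then, on any model of $X\setminus T$ of finite type, only finitely many points of degree at most $D$ over $K$ are integral outside $\Sigma$.
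\end{theorem}

Let $T\subseteq S(K)$ be a set of $2D+1$ collisions. We choose a finite set of places $\Sigma$, containing the infinite ones, so that the following conditions hold over the ring of $\Sigma$-integers.
\begin{enumerate}
\item[(a)] The curve $\Sbar$ has a smooth projective model. This model has an open subscheme $\mathcal S$ with generic fiber $S$ that contains the closure of $T$.
\item[(b)] The family $\cC$ extends to a smooth projective family over $\mathcal S$, and the $P_i$ extend to sections.
\item[(c)] We have $h^0(gP_1)=1$ on every fiber above the closure of $T$.
\item[(d)] All places above primes $p\le g+[K:\QQ]\,D\,g!$ lie in $\Sigma$.
\end{enumerate}
Condition (c) can be arranged by semicontinuity, since a collision does not take place at a Weierstrass point.

Let $t\in S(\Qbar)$ with $[K(t):K]\le D$. Suppose that $E_0=\sum_in_iP_i(t)$ is not effective, that it has degree $d\le g+1-r$, and that it is linearly equivalent to an effective divisor $E$. Then $0\le d\le g-1$, and $t\notin T$. We may take $E$ to be defined over $K(t)$. So its points are rational over a number field $L\supseteq K(t)$ with $[L:\QQ]\le[K:\QQ]\,D\,g!$.

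Assume that $t$ and some $t_0\in T$ have the same reduction at a place $w$ of $L$ that does not lie above $\Sigma$. By (a) and (b) the curve $\cC_t$ has good reduction at $w$, and all $P_i(t)$ reduce to the same point $\overline P$. By (c) we have $h^0(g\overline P)=1$. The reduction of $E$ is effective and linearly equivalent to $d\overline P$. As $d\le g$, it equals $d\overline P$. Thus the principal divisor $E-E_0$ is supported on at most $d+r\le g+1$ points, all of which reduce to $\overline P$. By (d) we can apply Lemma~\ref{lem:padic} over $L_w$. It yields $E_0=E$, a contradiction.

Hence $t$ is integral on $\Sbar\setminus T$ outside $\Sigma$. Theorem~\ref{thm:levin} leaves only finitely many possibilities for $t$. \qed

\end{document}
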